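\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[textwidth=14cm,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\Qb}{\bar{\mathbb Q}}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\Gq}{\mathrm{Gal}(\Qb/\QQ)}
\newcommand{\sg}[1]{{}^{\sigma}\!{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newcounter{para}[subsection]
\renewcommand{\thepara}{\thesubsection.\arabic{para}}
\newcommand{\para}{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
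\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theoU}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Cyclotomy on stack inertia]{On cyclotomy for the stack inertia of moduli spaces of curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collas and Maugeais proved that, inside the \'etale fundamental group of a moduli space of curves, $\Gq$ sends each automorphism of a curve to a conjugate of its cyclotomic power. We give a short proof that involves smooth curves only. A Galois conjugate of an automorphism and the corresponding cyclotomic power have the same rotation angles. A computation with Dehn twists then shows that a homeomorphism carries one to the other, and this homeomorphism provides the conjugacy factor.

The argument treats all cyclic groups at once, with or without \'etale factorisation, and applies to every rational or tangential base point.
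\end{abstract}

\maketitle

\noindent{\footnotesize\emph{Mathematics Subject Classification (2020).} 11R32, 14H10, 14H30, 57K20.}

\noindent{\footnotesize\emph{Keywords.} \'Etale fundamental group, stack inertia, cyclotomic character, cyclic covers, Dehn twists.}

\section{Introduction}

Fix $g,m\geq 0$ with $2g-2+m>0$, and write $\M=\M_{g,[m]}$ for the Deligne--Mumford $\QQ$-stack of smooth proper curves of genus $g$ carrying $m$ unordered marked points. A rational or tangential base point $\vec s$ gives rise to a geometric Galois representation
\[
\rho_{\vec s}\colon\Gq\longrightarrow\Aut[\pi_1^{et}(\M\otimes\Qb,\vec s)].
\]
The automorphisms of a marked curve $x$ form a finite group $I_x$, its \emph{stack inertia group}. An \'etale path from $x$ to $\vec s$ places $I_x$ inside $\pi_1^{et}(\M\otimes\Qb,\vec s)$, see \cite{Noo04}, and one asks how $\rho_{\vec s}$ moves its elements.

The first answers came from Grothendieck--Teichm\"uller theory, see \cite{LS97}, then \cite{Col12a,Col12b} for elements of prime order in genus $0$ and $1$. In arbitrary genus, Collas and Maugeais settled the case of cyclic groups \emph{without \'etale factorisation}, that is, generated by stabilisers of points \cite{CM15}, and later the general case \cite{CM23}.

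\bigskip

This article gives a new proof of their result, see Theorem \ref{theo:main}.

\begin{theoU}[A, Collas--Maugeais]
Let $I=\langle\gamma\rangle$ be a cyclic stack inertia group of $\M_{g,[m]}$, and let $\chi\colon\Gq\to\widehat\ZZ^*$ be the cyclotomic character. Every geometric Galois representation $\rho_{\vec s}$, in particular every tangential one, acts on $I$ by $\chi$-conjugacy: for each $\sigma\in\Gq$ there is $\delta_\sigma\in\pi_1^{et}(\M_{g,[m]}\otimes\Qb,\vec s)$ with
\[
\rho_{\vec s}(\sigma).\gamma=\delta_\sigma\,\gamma^{\chi(\sigma)}\,\delta_\sigma^{-1}.
\]
\end{theoU}

The only earlier proof known to us is that of \cite{CM23}. It starts from the geometric irreducibility of the components of cyclic special loci and from the case treated in \cite{CM15}. It then reduces to that case through equivariant degeneration to stable curves, tangential base points compatible with Knudsen morphisms, and specialisation of inertia. None of these steps is used here.

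We compare $\gamma^{\chi(\sigma)}$ directly with the automorphism $\sg\gamma$ of the conjugate curve $\sg x$. The two have the same Hurwitz data, so a homeomorphism $\sg x\to x$ conjugates one to the other (\S\ref{sec:top}). This homeomorphism defines an \'etale path from $\sg x$ to $x$, while $\sigma$ defines one from $x$ to $\sg x$ (\S\ref{sec:paths}). The resulting loop lifts $\sigma$ and conjugates $\gamma$ to $\gamma^{\chi(\sigma)}$, which is the theorem (\S\ref{sec:gal}). Beyond the elementary topology of surfaces, we rely on two general results: the fundamental exact sequence \eqref{eq:ses} and the existence and contractibility of Teichm\"uller space (Theorem \ref{theo:teich}).

\bigskip

The ingredients are classical, and our contribution is to show that they suffice. The classification of periodic homeomorphisms by Hurwitz data is due to Nielsen \cite{Nie37}; see \cite{Edm82} for abelian groups. Its algebraic counterpart is the irreducibility of spaces of cyclic covers, proved by Cornalba in prime order \cite{Cor87} and by Catanese in general, with Dehn twists and the symplectic group \cite[Theorem 2.4]{Cat12}. Since this is where the difficulty of Theorem (A) lies, we prove it in full, marked points included, by a variant of the usual reduction on handles. The comparison of Hurwitz data is the branch cycle argument \cite{Fri77}, which was applied to stack inertia in \cite{CM15}. The underlying idea, that the natural objects over $\QQ$ are actions of $\mu_n$ rather than of $\ZZ/n\ZZ$, is that of the cyclotomic inertia stack \cite[\S3]{AGV08}; its components for $\M_g$ over $\CC$ are described in \cite[\S2]{PT}.

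\section{Topology of Cyclic Covers}\label{sec:top}

We show that an automorphism of a marked curve is determined, up to homeomorphism, by its local behaviour. All homeomorphisms in this article preserve the orientation.

\subsection{A Normal Form for the Monodromy}
Let $S$ be the complement of $\nu\geq0$ points in a closed connected oriented surface of genus $g'$, and let $c_1,\dots,c_\nu$ be small positively oriented circles around these points.

\begin{lem}\label{lem:twist}
Let $\phi,\psi\colon H_1(S,\ZZ)\to\ZZ/n\ZZ$ be surjective homomorphisms that agree on every $c_i$. Then $\psi=\phi\circ T_*$ for some product $T$ of powers of Dehn twists of $S$.
\end{lem}

\begin{proof}
Complete the $c_i$ to a standard system of oriented simple closed curves $a_j,b_j,c_i$, $1\leq j\leq g'$, generating $H_1(S,\ZZ)$. Thus $a_j$ crosses $b_j$ once, with $\langle a_j,b_j\rangle=1$, and there are no other intersections. The twist along a simple closed curve $c$ acts on homology by $z\mapsto z+\langle z,c\rangle c$. Composing with its $\ell$-th power is therefore the move
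\[
M(c,\ell)\colon\quad\phi\longmapsto\phi+\ell\,\phi(c)\,\langle\,\cdot\,,c\rangle\qquad(\ell\in\ZZ),
\]
which is invertible and preserves surjectivity.

Fix a handle $(a,b)=(a_j,b_j)$. We bring $(u,v)=(\phi(a),\phi(b))$ to $(1,0)$ \emph{without changing the values of $\phi$ on the other standard curves}. Doing this for each handle in turn brings $\phi$ and $\psi$ to the same homomorphism, which proves the lemma.

\smallskip
\emph{Step 1.} The moves $M(a,\ell)$ and $M(b,\ell)$ replace $(u,v)$ by $(u,v-\ell u)$ and $(u+\ell v,v)$ respectively, and change no other value. By Euclid's algorithm we may assume $u=0$.

\smallskip
\emph{Step 2.} Let $e$ be a standard curve other than $a$ and $b$. Joining the disjoint curves $a$ and $e$ by a band gives a simple closed curve $c$ of class $a+e$, after reversing $e$ if necessary. As $\phi(a)=0$, the move $M(c,\ell)$ adds $\ell\phi(e)\langle\,\cdot\,,a+e\rangle$ to $\phi$, and this leaves $\phi(e)$ unchanged. Following it by $M(e,-\ell)$, we obtain
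\[
\phi+\ell\,\phi(e)\,\langle\,\cdot\,,a\rangle .
\]
So $v$ becomes $v-\ell\phi(e)$ and all other values are kept. Hence we may add to $v$ any element of the subgroup $d\ZZ/n\ZZ$, $d\mid n$, generated by the values $\phi(e)$.

\smallskip
\emph{Step 3.} Since $\phi$ is surjective and $u=0$, the element $v$ is invertible modulo $d$. The map $(\ZZ/n\ZZ)^*\to(\ZZ/d\ZZ)^*$ is onto, so by Step 2 we may assume $v$ invertible modulo $n$. The moves of Step 1 now give $(0,v)\to(1,v)\to(1,0)$.
\end{proof}

\subsection{Hurwitz Data of Marked Curves}
Let $x=(C,D)\in\M(\CC)$, where $D\subset C$ is the set of marked points. A \emph{homeomorphism} $x\to x'=(C',D')$ is a homeomorphism $C(\CC)\to C'(\CC)$ taking $D$ onto $D'$.

Let $\gamma\in I_x$ have order $n$. If the stabiliser of $P\in C$ in $\langle\gamma\rangle$ has order $r$, then in a suitable local coordinate it is the group of rotations $z\mapsto\zeta z$, $\zeta^r=1$, and the quotient map is $z\mapsto z^r$.

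\begin{defi}
The \emph{Hurwitz datum} $k_\gamma(P)$ is the unique $k\in\ZZ/n\ZZ$ such that $\gamma^k$ fixes $P$ with derivative $\exp(2\pi i/r)$. The orbit of $P$ is \emph{special} if $r>1$ or $P\in D$.
\end{defi}

The element $k_\gamma(P)$ has order $r$ and depends only on the orbit of $P$. There are finitely many special orbits.

\begin{prop}[Nielsen]\label{prop:nielsen}
Let $x,x'\in\M(\CC)$, and let $\gamma\in I_x$ and $\gamma'\in I_{x'}$ have the same order $n$. Suppose given a bijection between their special orbits that preserves the Hurwitz data and matches the marked orbits with the marked orbits. Then $h\gamma h^{-1}=\gamma'$ for some homeomorphism $h\colon x\to x'$ inducing this bijection.
\end{prop}

\begin{proof}
By the Riemann--Hurwitz formula, $B=C/\langle\gamma\rangle$ and $B'=C'/\langle\gamma'\rangle$ have the same genus. The given bijection between finite subsets of $B$ and $B'$ therefore extends to a homeomorphism $f\colon B\to B'$.

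Removing the special orbits leaves two connected principal $\ZZ/n\ZZ$-covers $C^\circ\to S$ and $C'^\circ\to S'$, on which $1$ acts by $\gamma$ and $\gamma'$. They are classified by their monodromies, which are surjections $\phi\colon H_1(S,\ZZ)\to\ZZ/n\ZZ$ and $\phi'\colon H_1(S',\ZZ)\to\ZZ/n\ZZ$. The local model $z\mapsto z^r$ shows that the monodromy around a puncture is its Hurwitz datum. Thus $\phi'\circ f_*$ and $\phi$ agree on the $c_i$. By Lemma \ref{lem:twist}, after composing $f$ with Dehn twists of $S$ we have $\phi'\circ f_*=\phi$.

Then $f$ lifts to an equivariant homeomorphism $C^\circ\to C'^\circ$. The removed points are the ends of these surfaces, so the lift extends to an equivariant homeomorphism $h\colon C\to C'$ above $f$. Since $f$ matches the marked orbits, $h(D)=D'$.
\end{proof}

\section{Galois Action and \'Etale Paths}\label{sec:paths}

After recalling the definition of $\rho_{\vec s}$, we attach \'etale paths to homeomorphisms of curves and to automorphisms of $\CC$.

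\subsection{Base Points and Stack Inertia}\mbox{}

\para\label{par:paths}
A geometric point is a morphism $x\colon\Spec\Omega\to\M$, where $\Omega$ is an algebraically closed extension of $\Qb$; we fix $\Qb\subset\CC$. For a finite \'etale cover $p\colon Y\to\M$ of the $\QQ$-stack $\M$, the fibre $F_x(Y)$ is the set of isomorphism classes of pairs $(y,\iota)$ with $y\in Y(\Omega)$ and $\iota\colon p(y)\xrightarrow{\sim}x$. An \emph{\'etale path} from $x$ to $x'$ is an isomorphism of functors $F_x\to F_{x'}$, and $\pi_1^{et}(\M,x)=\Aut(F_x)$. Paths are composed as maps.

For a number field $L$ one has $F_x(\M\otimes L)=\Hom(L,\Qb)$ for all $x$. A path acts on these sets by composition with a unique $\sigma\in\Gq$. We say that it \emph{lies over} $\sigma$, and that it is \emph{geometric} if $\sigma=1$. The fundamental exact sequence \cite{Oda97}
\begin{equation}\label{eq:ses}
1\to\pi_1^{et}(\M\otimes\Qb,x)\to\pi_1^{et}(\M,x)\to\Gq\to1
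\end{equation}
identifies $\pi_1^{et}(\M\otimes\Qb,x)$ with the group of geometric loops at $x$.

An isomorphism of marked curves $h\colon x\to x'$ defines the geometric path
\begin{equation}\label{eq:omega}
\omega(h)\colon(y,\iota)\longmapsto(y,h\iota).
\end{equation}
For $x=x'$ this is the homomorphism $I_x\to\pi_1^{et}(\M\otimes\Qb,x)$ of \cite{Noo04}, through which stack inertia is regarded as part of the fundamental group.

\para
A \emph{geometric Galois representation} is given by a base point $\vec s$ and a section $s$ of \eqref{eq:ses} at $\vec s$, through the formula
\[
\rho_{\vec s}(\sigma).\gamma=s(\sigma)\,\gamma\,s(\sigma)^{-1}.
\]
A $\QQ$-point of $\M$ provides such a section. So does a $\QQ$-tangential base point: its fibres consist of points with values in a field of Puiseux series over $\Qb$, and $s(\sigma)$ applies $\sigma$ to their coefficients. Tangential base points exist for all $(g,m)$, at maximally degenerate curves \cite{IN97}. The only property of $s$ used below is that $s(\sigma)$ lies over $\sigma$.

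\subsection{Topological and Arithmetic Paths}\mbox{}

\para
Fix $x_0\in\M(\CC)$. A \emph{Teichm\"uller structure} on $x\in\M(\CC)$ is an isotopy class of homeomorphisms $f\colon x_0\to x$. Such a structure numbers the marked points once those of $x_0$ are numbered, so it makes no difference whether they are ordered in the following classical statement.

\begin{theo}[Teichm\"uller; see {\cite[Chapter XV]{ACG11}}]\label{theo:teich}
Analytic families of $m$-marked curves of genus $g$ with Teichm\"uller structure admit a fine moduli space $\T$, which is a contractible complex manifold.
\end{theo}

In particular $\T$ carries a universal curve, and each homeomorphism $\alpha$ of $x_0$ acts on $\T$ and on this curve by $(x,f)\mapsto(x,f\alpha)$.

\begin{lem}\label{lem:toppath}
The rule \eqref{eq:omega} extends to homeomorphisms: each homeomorphism $h\colon x\to x'$ between points of $\M(\CC)$ defines a geometric path $\omega(h)$ from $x$ to $x'$, and $\omega(h'h)=\omega(h')\,\omega(h)$.
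\end{lem}

\begin{proof}
By means of the universal curve, a finite \'etale cover $Y\to\M$ pulls back to a covering $Y_\T\to\T$ whose fibre at $(x,f)$ is $F_x(Y)$. Choose a Teichm\"uller structure $f$ on $x$. As $\T$ is connected and simply connected, all paths from $(x,f)$ to $(x',hf)$ induce the same bijection $\omega(h)\colon F_x(Y)\to F_{x'}(Y)$, and it is natural in $Y$.

Any other choice of $f$ has the form $f\alpha$. It gives the same bijection, because $\alpha$ acts on the covering $Y_\T\to\T$ and this action is the identity on the sets $F_x(Y)$ and $F_{x'}(Y)$. Concatenating paths then gives $\omega(h'h)=\omega(h')\omega(h)$. If $h$ is an isomorphism, it identifies $(x,f)$ and $(x',hf)$ as one point of $\T$, and the constant path yields \eqref{eq:omega}. Finally, for $Y=\M\otimes L$ one has $Y_\T=\T\times\Hom(L,\Qb)$, so $\omega(h)$ is geometric.
\end{proof}

\para
Let $\sigma$ be an automorphism of the field $\CC$. We write $\sg x$, $\sg\gamma$, $\sg P$ for the base change by $\sigma$ of a marked curve, an automorphism or a point. Concretely, $\sigma$ is applied to all coefficients and coordinates.

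\begin{lem}\label{lem:arpath}
For $x\in\M(\CC)$ there is a path $t_\sigma$ from $x$ to $\sg x$, lying over $\sigma|_{\Qb}$, such that $t_\sigma\,\omega(\gamma)\,t_\sigma^{-1}=\omega(\sg\gamma)$ for all $\gamma\in I_x$.
\end{lem}

\begin{proof}
Every cover $Y\to\M$ is a morphism of $\QQ$-stacks, so $t_\sigma(y,\iota)=(\sg y,\sg\iota)$ defines a bijection $F_x(Y)\to F_{\sg x}(Y)$, natural in $Y$. On $\Hom(L,\Qb)$ it is composition with $\sigma$. Both $t_\sigma\,\omega(\gamma)$ and $\omega(\sg\gamma)\,t_\sigma$ send $(y,\iota)$ to $(\sg y,\sg\gamma\circ\sg\iota)$.
\end{proof}

\section{Cyclotomy on Stack Inertia}\label{sec:gal}

The cyclotomic formula is obtained first for homeomorphisms, and then transferred to the fundamental group by the paths of \S\ref{sec:paths}.

\subsection{The Topological Type of a Galois Conjugate}
For $\sigma\in\Aut(\CC)$, put $\chi(\sigma)=\chi(\sigma|_{\Qb})$.

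\begin{prop}\label{prop:branch}
Let $x\in\M(\CC)$, $\gamma\in I_x$ and $\sigma\in\Aut(\CC)$. There is a homeomorphism $h\colon\sg x\to x$ such that $h\circ\sg\gamma\circ h^{-1}=\gamma^{\chi(\sigma)}$.
\end{prop}

\begin{proof}
The element $\gamma^{\chi(\sigma)}$ generates $\langle\gamma\rangle$, so it has the same order as $\sg\gamma$. The bijection $P\mapsto\sg P$ matches orbits, stabilisers and marked points. If $\gamma^j$ fixes $P$, its derivative there is a root of unity $\zeta$. The derivative of $(\sg\gamma)^j$ at $\sg P$ is then
\[
\sigma(\zeta)=\zeta^{\chi(\sigma)},
\]
which is also the derivative of $(\gamma^{\chi(\sigma)})^j$ at $P$. Hence $k_{\sg\gamma}(\sg P)=k_{\gamma^{\chi(\sigma)}}(P)$ for all $P$, and Proposition \ref{prop:nielsen} applies.
\end{proof}

\subsection{The Conjugacy Factor}\mbox{}

\para
We can now prove Theorem (A), in the following precise form.

\begin{theo}\label{theo:main}
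Let $\rho_{\vec s}$ be a geometric Galois representation, $x$ a geometric point of $\M_{g,[m]}$ and $\gamma\in I_x$. Regard $\gamma$ as an element of $\pi_1^{et}(\M_{g,[m]}\otimes\Qb,\vec s)$ through $\omega$ and any geometric path from $x$ to $\vec s$. Then for every $\sigma\in\Gq$ there is $\delta_\sigma\in\pi_1^{et}(\M_{g,[m]}\otimes\Qb,\vec s)$ such that
\[
\rho_{\vec s}(\sigma).\gamma=\delta_\sigma\,\gamma^{\chi(\sigma)}\,\delta_\sigma^{-1}.
\]
\end{theo}

\begin{proof}
The pair $(x,\gamma)$ is defined over an algebraically closed field of finite transcendence degree over $\Qb$, and such a field embeds in $\CC$ over $\Qb$. An extension of algebraically closed fields changes neither $F_x$ nor $\omega(\gamma)$, so we may assume $x\in\M(\CC)$. Using the chosen geometric path, we view $s(\sigma)$ as a loop at $x$ lying over $\sigma$.

Extend $\sigma$ to an automorphism of $\CC$ and take $h$ as in Proposition \ref{prop:branch}. By Lemmas \ref{lem:toppath} and \ref{lem:arpath}, the loop $\tau=\omega(h)\,t_\sigma$ at $x$ lies over $\sigma$ and satisfies
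\[
\tau\,\omega(\gamma)\,\tau^{-1}=\omega(h)\,\omega(\sg\gamma)\,\omega(h)^{-1}=\omega(h\circ\sg\gamma\circ h^{-1})=\omega(\gamma)^{\chi(\sigma)}.
\]
The loop $\delta_\sigma=s(\sigma)\,\tau^{-1}$ is therefore geometric, and
\[
s(\sigma)\,\omega(\gamma)\,s(\sigma)^{-1}=\delta_\sigma\,\omega(\gamma)^{\chi(\sigma)}\,\delta_\sigma^{-1}.\qedhere
\]
\end{proof}

In particular, the automorphisms $\delta_\sigma^{-1}\,\rho_{\vec s}(\sigma)(\,\cdot\,)\,\delta_\sigma$ preserve $I=\langle\gamma\rangle$ and induce on it the cyclotomic action of $\Gq$.

\begin{rem}\mbox{}
\begin{enumerate}
\item The conjugacy factor is given by the formula $\delta_\sigma=s(\sigma)\,t_\sigma^{-1}\,\omega(h)^{-1}$. Any other one differs from it on the right by an element of the centraliser of $\gamma$.
\item The same proof works for the stack $\M_{g,m}$ with ordered points. Each marked point $P$ is then an orbit on its own, so $h(\sg P)=P$ and $h$ respects the order.
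\end{enumerate}
\end{rem}

\para
We close by explaining why \'etale factorisation needs no separate treatment. Let $H\subset\langle\gamma\rangle$ be the subgroup generated by the stabilisers of points. If one looks for the exponent by which a Galois element acts on the automorphism $\gamma$ of one fixed curve, as in \cite{CM15}, the branch cycle argument determines it only modulo $|H|$. This is the gap that the degeneration of \cite{CM23} is designed to fill. However, two generators $\gamma^\ell$ and $\gamma^{\ell'}$ with $\ell\equiv\ell'$ modulo $|H|$ have the same Hurwitz data. By Proposition \ref{prop:nielsen} and Lemma \ref{lem:toppath}, they are conjugate in $\pi_1^{et}(\M\otimes\Qb,x)$. The part of the exponent that ramification cannot detect is thus absorbed by $\delta_\sigma$, and never has to be computed.

\end{document}
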